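# Stein universal covers for toroidal compactifications of ball quotients, without arithmeticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarem proved that the toroidal compactification of a ball quotient has Stein universal cover when the lattice is arithmetic and sufficiently deep, in a non-effective sense. We remove the arithmeticity hypothesis and make the depth explicit: cusp depth at least 100 suffices, in every dimension. For arithmetic lattices we also prove that the Albanese map is virtually an immersion on every boundary torus, with explicit congruence levels. This answers questions of Eyssidieux and Sarem.

## 1. Introduction

Let $\mathbb B$ be the complex ball of dimension $n\ge2$. Call a lattice $\Gamma<\mathrm{PU}(n,1)$ *admissible* if it is non-uniform, torsion-free, and its parabolic elements are unipotent. Every non-uniform lattice has an admissible subgroup of finite index [Hu]. For admissible $\Gamma$, the quotient $\mathbb B/\Gamma$ has a smooth projective toroidal compactification $X_\Gamma$, obtained by adding a *boundary torus* at each cusp [AMRT, Mo]. Write $\widetilde X_\Gamma$ for its universal cover.

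### Known results

Here "deep enough" means contained, with finite index, in some unspecified finite index subgroup of a given lattice.

* Hummel and Schroeder [HS] showed that for deep enough $\Gamma$, the manifold $X_\Gamma$ has a Riemannian metric of nonpositive sectional curvature. Sarem [Sa, Theorems 1, 2] showed that it then has a Kähler metric of nonpositive bisectional curvature, but never one of nonpositive sectional curvature. So Wu's theorem that Kähler Cartan–Hadamard manifolds are Stein does not apply.
* For deep enough **arithmetic** $\Gamma$, the manifold $\widetilde X_\Gamma$ is Stein. This is due to Eyssidieux [Ey] for $n=2$ and to Sarem [Sa] for all $n$. Both proofs use holomorphic one-forms and the density of the commensurator, and neither is effective.
* In the same setting, the Albanese map is an immersion on $\mathbb B/\Gamma$ [Ey], and on each boundary torus it is either an immersion or constant [Sa]. Sarem leaves open whether the constant case can be excluded. For $n=2$ this is the statement $(\dagger)$ of [Ey].

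To my knowledge these are the best results available. The linear Shafarevich theorem [EKPR] needs linear representations of $\pi_1(X_\Gamma)$ that are not known to exist in general. Counterexamples to the unrestricted Shafarevich conjecture were announced in 2026 [OAI].

### New results

The stabiliser $\Gamma_p$ of a parabolic fixed point $p$ has infinite cyclic centre. Call a generator of it a *meridian*. Choose coordinates in which
$$\mathbb B=\{(z,w)\in\mathbb C\times\mathbb C^{n-1}:\operatorname{Im}z>|w|^2\},$$
$p=\infty$, and the meridian is $z\mapsto z+4\pi$. Then $q=e^{iz/2}$ and $w$ are local coordinates on $X_\Gamma$ along the boundary torus $q=0$. Put
$$B_p(\ell)=\{\operatorname{Im}z-|w|^2>4\pi/\ell\}.$$
In holomorphic sectional curvature $-1$, the meridian circles on the boundary of this horoball have length $\ell$. The *depth* $\ell(\Gamma)$ is the largest $\ell$ for which the horoballs $B_p(\ell)$ are pairwise disjoint. It is the uniform depth of Bakker and Tsimerman [BT].

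**Theorem A.** *Let $\Gamma$ be an admissible lattice, arithmetic or not, with $\ell(\Gamma)\ge100$. Then $X_\Gamma$ has a Kähler metric with nonpositive bisectional curvature and without conjugate points, such that $\cosh(3\operatorname{dist}(o,\cdot))$ is a smooth strictly plurisubharmonic exhaustion of $\widetilde X_\Gamma$ for every point $o$. In particular $\widetilde X_\Gamma$ is Stein and diffeomorphic to $\mathbb R^{2n}$.*

**Corollary B.** *Every non-uniform lattice $\Gamma_0<\mathrm{PU}(n,1)$ has a finite index subgroup $\Gamma'$ such that $\widetilde X_\Gamma$ is Stein for all $\Gamma<\Gamma'$ of finite index. If $\Gamma_0$ is admissible, it suffices that $X_\Gamma\to X_{\Gamma_0}$ ramify to order at least $50$ along every boundary torus.*

For arithmetic lattices we prove more. Let $K\subset\mathbb C$ be an imaginary quadratic field and $(V,H)$ a Hermitian $K$-space of signature $(n,1)$. Let $\Lambda\subset V$ be a $\mathbb Z$-lattice on which a positive multiple $\psi$ of $\operatorname{Im}H$ is integral and unimodular. Such lattices always exist, and self-dual $\mathcal O_K$-lattices are examples. For $N\ge3$ put
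$$\Gamma(N)=\{\gamma\in \mathrm{SU}(V):(\gamma-1)\Lambda\subset N\Lambda\}.$$
This group is neat, so it embeds in $\mathrm{PU}(n,1)$ as an admissible lattice. Up to conjugacy, every non-uniform arithmetic lattice is commensurable with such a group (see [Sa, §5]).

**Theorem C.** *Assume that either*

*(a) $N\ge8$ is divisible by $4$; or*

*(b) $K$ has odd discriminant, $\Lambda$ is a self-dual $\mathcal O_K$-lattice, and $N\ge3$.*

*There is a character $\chi$ of $\Gamma(N)$, with $\chi^8=1$, with the following property. Let $\Gamma<\Gamma(N)$ have finite index and put $\Gamma'=\Gamma\cap\ker\chi$. Then $X_{\Gamma'}\to X_\Gamma$ is étale, and the Albanese map of $X_{\Gamma'}$ restricts to an immersion on $\mathbb B/\Gamma'$ and on every boundary torus. In particular this Albanese map is finite, and $\widetilde X_\Gamma$ is Stein.*

So for deep enough arithmetic lattices, the constant case in Sarem's alternative never occurs. Consequently the fundamental group of each boundary torus injects into $H_1(X_\Gamma,\mathbb Q)$. This is Eyssidieux's statement $(\dagger)$, in all dimensions.

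Our last result makes Sarem's curvature theorem effective and shows that some depth hypothesis is necessary.

**Proposition D.** *(i) If $\ell(\Gamma)>2\pi$, then $X_\Gamma$ has a Kähler metric whose bisectional curvature is nonpositive, and negative on $\mathbb B/\Gamma$.*

*(ii) For every $n$ there is an admissible $\Gamma$ with $\ell(\Gamma)\ge5$ such that $X_\Gamma$ contains a rational curve. It has no metric as in (i), and $\widetilde X_\Gamma$ is not Stein.*

Part (i) is an analogue of the Gromov–Thurston $2\pi$ theorem. For comparison, the cotangent bundle is known to be semi-ample when $\ell(\Gamma)>4\pi$ [Me]. We do not claim that the constant 100 is optimal, and we do not settle holomorphic convexity for all shallow lattices.

The metrics below are of Calabi type, as in [HS, Sa]. Proposition 2 adapts Wylie's weighted Cartan–Hadamard argument [Wy]. The new point is to put the weight only on the direction $J\nabla r$, where $r$ is the distance function. This direction does not affect the pseudoconvexity of distance spheres. The use of theta gradients to construct one-forms goes back to Shimura [Sh]; see also [CG].

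## 2. Depth

**Lemma 1.** *Let $\Gamma$ be admissible, and let $1+U_p\in\mathrm{SU}(n,1)$ be the unipotent lift of a meridian at $p$. Then*
$$\ell(\Gamma)^2=\inf_{p\ne p'}|\operatorname{tr}U_pU_{p'}|\ \ge 4.$$

The lower bound is due to Parker; see [BT].

*Proof.* The two meridians preserve the complex geodesic through $p$ and $p'$. Identify it with the upper half-plane, with $p=\infty$ and $p'=0$. After inverting them if necessary, they act by
$$\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-\beta&1\end{pmatrix},$$
where $\alpha,\beta>0$ and $\alpha\beta=|\operatorname{tr}U_pU_{p'}|$.

Two horoballs are disjoint if and only if they are disjoint along the geodesic joining their centres. On that geodesic $\{iy\}$, ours are given by $y>\alpha/\ell$ and $y<\ell/\beta$. So they are disjoint exactly when $\ell^2\le\alpha\beta$.

The product of the two matrices has trace $2-\alpha\beta$. It cannot be elliptic, since $\Gamma$ is discrete and torsion-free. Hence $\alpha\beta\ge4$. ∎

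*Proof of Corollary B from Theorem A.* We may assume that $\Gamma_0$ is admissible. Ramification of order $j$ replaces $U_p$ by $jU_p$. So ramification of order at least 50 everywhere gives $\ell(\Gamma)\ge100$.

The group $\Gamma_0$ is residually finite and has finitely many conjugacy classes of meridians. Take for $\Gamma'$ a normal subgroup of finite index containing no $j$-th power of a meridian with $1\le j<50$. ∎

For $\Gamma(N)$, the maps $U_p/N$ preserve $\Lambda$. Hence $\operatorname{tr}(U_pU_{p'})/N^2$ is a nonzero element of $\mathcal O_K$, and
$$\ell(\Gamma(N))\ge N.\tag{1}$$
Thus Theorem A applies to all finite index subgroups of $\Gamma(N)$ when $N\ge100$.

*Proof of Proposition D(ii).* Take $K=\mathbb Q(i)$, $\Lambda=\mathbb Z[i]^{n+1}$ and
$$H(v,v')=i(v_1\bar v_2'-v_2\bar v_1')+\sum_{j\ge3}v_j\bar v_j'.$$
By (1), $\ell(\Gamma(5))\ge5$. The group $\mathrm{SL}_2(\mathbb Z)$ acts on the first two coordinates, preserving $H$, $\Lambda$ and a complex geodesic. So the modular curve $Y(5)$ maps nonconstantly to $\mathbb B/\Gamma(5)$.

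At each cusp this map has the form $q\mapsto(q^j,w_0)$, up to scaling $q$. It therefore extends to $X(5)\cong\mathbb P^1$. A rational curve rules out nonpositive holomorphic sectional curvature, and it lifts to the universal cover. ∎

## 3. A Stein criterion

Our sign convention is that $R(\xi,T,T,\xi)$ is the sectional curvature of an orthonormal pair.

**Proposition 2.** *Let $(M,g)$ be a complete simply connected Kähler manifold and $C>0$. Suppose that along every unit speed geodesic, with tangent $T$, there is a locally Lipschitz function $m$ with $|m|\le C$ such that, at almost every time and for every tangent vector $\xi$,*
$$R(\xi,T,T,\xi)+(\dot m+m^2)\,g(\xi,JT)^2\le0.\tag{2}$$
*Then $M$ has no conjugate points. For $r=\operatorname{dist}(o,\cdot)$, the function $\cosh(Cr)$ is a smooth strictly plurisubharmonic exhaustion. In particular $M$ is Stein.*

*Proof.* Let $\xi$ be a Jacobi field orthogonal to $T$ with $\xi(0)=0$. Write $\xi=\sigma JT+\zeta$ with $\zeta\perp T,JT$. Since $JT$ is parallel, $|\dot\xi|^2=\dot\sigma^2+|\dot\zeta|^2$. By (2),
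$$
\begin{aligned}
g(\dot\xi,\xi)(r)&=\int_0^r\big(|\dot\xi|^2-R(\xi,T,T,\xi)\big)\\
&\ge\int_0^r\big(|\dot\zeta|^2+\dot\sigma^2+(\dot m+m^2)\sigma^2\big)\\
&=\int_0^r\big(|\dot\zeta|^2+(\dot\sigma-m\sigma)^2\big)+m(r)\sigma(r)^2 .
\end{aligned}
$$
If $\xi(r)=0$, then $\dot\zeta=0$ and $\dot\sigma=m\sigma$, so $\xi\equiv0$. Hence there are no conjugate points. It follows that $\exp_o$ is a diffeomorphism and $r^2$ is smooth and proper.

The same inequality and Cauchy–Schwarz give
$$\nabla^2r(\xi,\xi)\ge|\zeta|^2/r-C\sigma^2 .$$
Also $\nabla^2r(T,\cdot)=0$. Put $\phi=\cosh(Cr)$, and let $u=\alpha T+\beta JT+\zeta$ be a nonzero vector at a point other than $o$. Then
$$\nabla^2\phi(u,u)+\nabla^2\phi(Ju,Ju)\ge C^2e^{-Cr}(\alpha^2+\beta^2)+\frac{2C\sinh(Cr)}{r}|\zeta|^2>0 .$$
On a Kähler manifold the left side is a positive multiple of the Levi form. At $o$ we have $\nabla^2\phi=C^2g$. So $\phi$ is a strictly plurisubharmonic exhaustion, and $M$ is Stein by Grauert's theorem. ∎

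## 4. Kähler metrics near a boundary torus

A *profile* is a smooth function $\Phi$ on $[1,\infty)$, positive on $(1,\infty)$, such that
$$\Phi(1)=0,\qquad\Phi'(1)=1,\qquad\Phi(\tau)=\kappa\tau^2\ \text{ for }\tau\ge\tau_*,$$
for some $\kappa>0$ and $\tau_*>1$. Its *size* is $4\pi\kappa\tau_*$.

At a cusp consider the Heisenberg-invariant function
$$s=|w|^2-\operatorname{Im}z=\log\big(|q|^2e^{|w|^2}\big)\in(-\infty,0).$$
Define $\tau=\tau(s)\in(1,\infty)$ by $s=-\int_\tau^\infty d\tau/\Phi$. Choose $F$ with $F'(s)=\tau$, so that $F''=\Phi$. The potential $F(s)$ defines the Kähler metric
$$g=\Phi\,|\partial s|^2+\tau|dw|^2=\frac{d\tau^2}{4\Phi}+\Phi\,\theta^2+\tau|dw|^2,\tag{3}$$
where $\theta=d\arg q+\operatorname{Im}\sum\bar w_j\,dw_j$.

**Lemma 3.** *If the size of $\Phi$ is less than $\ell(\Gamma)$, these metrics glue with a multiple of the complex hyperbolic metric to a smooth Kähler metric on $X_\Gamma$. The function $\tau$ extends smoothly by $1$ to the boundary tori.*

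*Proof.* The function $1/\Phi-1/(\tau-1)$ is smooth at $\tau=1$. So $\tau$ is a smooth function of $e^s\in[0,1)$, with positive derivative. Hence $F(s)=s+F_0(e^s)$, with $F_0$ smooth and $F_0'(0)>0$. Thus $g$ also has the potential
$$|w|^2+F_0\big(|q|^2e^{|w|^2}\big),$$
which is smooth and strictly plurisubharmonic along $q=0$.

For $\tau\ge\tau_*$ we have $\tau=-1/(\kappa s)$, so $F=-\kappa^{-1}\log(-s)$ up to a constant. There $g$ is complex hyperbolic, of holomorphic sectional curvature $-4\kappa$. The remaining region $\{\tau<\tau_*\}$ is $B_p(4\pi\kappa\tau_*)$. By hypothesis these horoballs have disjoint closures. ∎

Let $\mathbf n=\nabla\tau/|\nabla\tau|$. Write a tangent vector as $\xi=\xi_h+\xi_v\mathbf n$, with $\xi_v\in\mathbb C$ and $\xi_h\perp\mathbf n,J\mathbf n$. The Hermitian product $\langle\cdot,\cdot\rangle$ has real part $g$ and is linear in the first variable. Put
$$a=\frac{\Phi}{\tau^2},\qquad k=\Big(\frac\Phi\tau\Big)',\qquad c=2\Phi''.$$
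For two vectors $\xi,T$ put
$$x=\langle\xi_h,T_h\rangle,\qquad y=\xi_v\overline{T_v},\qquad\delta=|T_v\xi_h-\xi_vT_h|,$$
and write $x_2=\operatorname{Im}x$, $y_2=\operatorname{Im}y$.

**Lemma 4.** *At a point where $\tau>1$,*
$$-R(\xi,T,T,\xi)\ge k\delta^2+4ax_2^2+8kx_2y_2+cy_2^2.\tag{4}$$
*If $k,c>0$, the bisectional curvature is negative there. If moreover $ac\ge k^2$, the sectional curvature is nonpositive there.*

*Proof.* By Heisenberg invariance we may take $w=0$. Write $\xi=(\xi_0,\xi')$ in the coordinates $(\log q,w)$. Then $|\xi_v|^2=F''|\xi_0|^2$ and $|\xi_h|^2=F'|\xi'|^2$. The potential $f=F(s)$ has derivatives
$$f_{\xi\xi\bar0}=F'''\xi_0^2,\qquad f_{\xi\xi\bar j}=2F''\xi_0\xi'_j,$$
$$f_{\xi\bar\xi\xi\bar\xi}=F''''|\xi_0|^4+4F'''|\xi_0|^2|\xi'|^2+2F''|\xi'|^4 .$$
The standard formula for Kähler curvature reads
$$-\tfrac12R(\xi,J\xi,J\xi,\xi)=f_{\xi\bar\xi\xi\bar\xi}-\frac{|f_{\xi\xi\bar0}|^2}{F''}-\sum_j\frac{|f_{\xi\xi\bar j}|^2}{F'} .$$
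Since $F'''=\Phi\Phi'$ and $F''''=\Phi\Phi'^2+\Phi^2\Phi''$, it gives
$$-R(\xi,J\xi,J\xi,\xi)=4a|\xi_h|^4+8k|\xi_h|^2|\xi_v|^2+c|\xi_v|^4 .$$

Let $Q$ be the polarisation of the right side, symmetric in its two linear arguments and in its two antilinear arguments. Then
$$Q(\xi,\bar\xi,T,\bar T)=2a\big(|\xi_h|^2|T_h|^2+|x|^2\big)+2k|T_v\xi_h+\xi_vT_h|^2+c|y|^2,$$
$$Q(\xi,\bar T,\xi,\bar T)=4ax^2+8kxy+cy^2.$$
The first expression is minus the bisectional curvature. It is positive for nonzero $\xi,T$ when $a,k,c>0$.

The Kähler identity
$$-2R(\xi,T,T,\xi)=Q(\xi,\bar\xi,T,\bar T)-\operatorname{Re}Q(\xi,\bar T,\xi,\bar T)$$
and the equality $|T_v\xi_h+\xi_vT_h|^2=\delta^2+4\operatorname{Re}(x\bar y)$ give
$$-R(\xi,T,T,\xi)=a\big(|\xi_h|^2|T_h|^2-|x|^2\big)+k\delta^2+4ax_2^2+8kx_2y_2+cy_2^2 .$$
This implies (4).

Finally $\delta^2\ge2|x||y|-2\operatorname{Re}(x\bar y)\ge-4x_2y_2$. So for $k>0$ the right side of (4) is at least $4ax_2^2+4kx_2y_2+cy_2^2$. This is nonnegative when $ac\ge k^2$. ∎

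We will use the following elementary *convex interpolation*. Suppose that smooth germs with positive second derivative are given at two points, and that the slope of the chord lies strictly between the left and right derivatives, in increasing order. Then one smooth function with positive second derivative extends both germs. Indeed, one chooses an increasing derivative with the prescribed germs and the prescribed integral.

*Proof of Proposition D(i).* Fix $\beta$ with $1<\beta<\ell(\Gamma)/2\pi$. Take $\tau_*$ slightly larger than 2, and put $\kappa=\beta/(2\tau_*)$.

The germ $\tau^2(\tau-1)$ at $1$ has slope $1$, and the germ $\kappa\tau^2$ at $\tau_*$ has slope $\beta$. The chord has slope $\beta\tau_*/(2\tau_*-2)\in(1,\beta)$. Convex interpolation gives a profile of size $2\pi\beta$ with $c>0$.

The function $\tau^2k=\tau\Phi'-\Phi$ is increasing and equals 1 at $\tau=1$, so $k>0$. Now apply Lemmas 3 and 4, and use continuity at the boundary. ∎

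## 5. Proof of Theorem A

### The profile

**Lemma 5.** *There is a profile of size less than $100$ such that $\Phi=\tau^2(\tau-1)$ on $[1,7/3]$, $k,c>0$ everywhere, and $ac\ge k^2$ for $\tau\ge2$.*

*Proof.* For $\Phi=\tau^2(\tau-1)$ we have
$$a=\tau-1,\qquad k=2\tau-1,\qquad c=12\tau-4.\tag{5}$$
So $ac-k^2=8\tau^2-12\tau+3>0$ for $\tau\ge2$.

For any profile put $G=\sqrt{\tau\Phi}$. Differentiating $\Phi=G^2/\tau$ gives
$$k=\frac{2G(\tau G'-G)}{\tau^3},\qquad ac-k^2=\frac{4G^3G''}{\tau^4}.$$
Since $(\tau G'-G)'=\tau G''$, it suffices to continue $G$ beyond $7/3$ with $G''>0$ until it equals $\sqrt\kappa\,\tau^{3/2}$.

At $\tau=7/3$ we have
$$G=\tfrac{14\sqrt7}{9}=4.1156\ldots,\qquad G'=\tfrac{19\sqrt7}{12}=4.1891\ldots$$
Take $\tau_*=4.1$, and define $\kappa$ by $\sqrt{\kappa\tau_*}=2.82$. At $\tau_*$ the function $\sqrt\kappa\,\tau^{3/2}$ has value $11.562$ and slope $4.23$. The chord has slope $4.2149\ldots$, so convex interpolation applies. The size is $4\pi(2.82)^2=99.93\ldots$ ∎

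Give $X_\Gamma$ the metric of this profile. By Lemma 4 its bisectional curvature is nonpositive. Its sectional curvature is nonpositive outside the neighbourhoods $\{\tau<2\}$ of the boundary tori.

On $\{1<\tau\le7/3\}$ put $t=\sqrt{\tau-1}$. Let $T$ be a unit vector, and put
$$h=|T_h|^2,\qquad v=|T_v|^2=1-h,\qquad\sigma=g(\xi,JT)=x_2+y_2,\qquad e=hy_2-vx_2 .$$
Then $y_2=v\sigma+e$. Since $vx-hy=\overline{T_v}\langle T_v\xi_h-\xi_vT_h,T_h\rangle$, we have $|e|\le\sqrt{hv}\,\delta$.

By (5), $k=a+\tau$ and $c=4a+8\tau$. So (4) becomes
$$
\begin{aligned}
-R(\xi,T,T,\xi)&\ge k\delta^2+4a\sigma^2+8\tau\sigma y_2\\
&\ge k\delta^2-8\tau\sqrt{hv}\,|\sigma|\delta+(4a+8\tau v)\sigma^2 .
\end{aligned}
$$
Minimising over $\delta$ yields
$$-R(\xi,T,T,\xi)\ge\big(4t^2h+(8+12t^2)v-Ehv\big)\sigma^2,\qquad E=\frac{16(1+t^2)^2}{1+2t^2}.\tag{6}$$
Thus the positive curvature is controlled by the $JT$-component of $\xi$ alone.

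### The weight

Define
$$\lambda(t)=\begin{cases}8t-7t^2,&0\le t\le1,\\ (15-13t)/2,&1\le t\le15/13.\end{cases}$$
This function is continuous and concave. It vanishes at both endpoints, and $0\le\lambda\le16/7<3$. Note that $2<1+(15/13)^2<7/3$.

**Lemma 6.** *For $t\in[0,15/13]$ with $t\ne1$, put*
$$A=4t^2+t\lambda,\qquad B=8+12t^2+(1+t^2)\lambda'-\lambda^2 .$$
*Then $A,B\ge0$ and $E-A-B\le2\sqrt{AB}$.*

*Proof.* First let $0\le t<1$. Then
$$A=t^2(12-7t),\qquad B=16-14t-44t^2+98t^3-49t^4.$$
Since $1+2t^2\ge2\sqrt2\,t$, we have $E=16+16t^4/(1+2t^2)\le16+6t^3$. Put $S=25-25t+10t^2>0$. Then
$$
\begin{aligned}
E-A-B&\le t(14+32t-85t^2+49t^3)\\
&=t\big(S-(1-t)(11-46t+49t^2)\big)\le tS,
\end{aligned}
$$
because $46^2<4\cdot11\cdot49$. Next, with $u=1-t$,
$$
\begin{aligned}
4(12-7t)B-S^2&=143+130t-2845t^2+6436t^3-5196t^4+1372t^5\\
&=143u^5+845u^4t-895u^3t^2+111u^2t^3+376ut^4+40t^5 .
\end{aligned}
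$$
This is nonnegative, because $600u^4t+300ut^4\ge900u^3t^2$ by the inequality of arithmetic and geometric means. Hence $B>0$ and $tS\le2\sqrt{AB}$.

Now let $1<t\le15/13$, so that $0\le\lambda\le1$. Then
$$A\ge4t^2+\lambda^2,\qquad B=\tfrac32+\tfrac{11}2t^2-\lambda^2 .$$
So $AB\ge(4+\lambda^2)(7-\lambda^2)\ge28$. Since $E=12+8t^2+4/(1+2t^2)$,
$$E-A-B\le\tfrac{21}2+\tfrac43-\tfrac32t^2\le\tfrac{31}3<2\sqrt{28}.\qquad∎$$

### Conclusion

Let $Y=\lambda(t)\mathbf n$ on each region $\{0<t\le15/13\}$, and let $Y=0$ on the rest of $X_\Gamma$. Near a boundary torus,
$$Y=\frac{8-7t}{2\tau}\nabla\tau .$$
This field is $C^1$ there, because $t$ is Lipschitz and smooth off the torus, while $\nabla\tau$ is smooth and vanishes on the torus. Thus $Y$ is Lipschitz on $X_\Gamma$, with $|Y|<3$. It is $C^1$ off the hypersurfaces $t=1$ and $t=15/13$.

Along a unit speed geodesic put $m=-g(Y,T)$. We verify (2). Outside the regions $\{t\le15/13\}$ it holds because $m=0$ and the curvature is nonpositive.

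Suppose $0<t<15/13$ and $t\ne1$. By (3), $\mathbf n=2\sqrt\Phi\,\partial_\tau$, so $\mathbf n(t)=1+t^2$. Also by (3), the symmetric operator $\nabla\mathbf n$ has eigenvalues
$$0,\qquad \frac{\Phi'}{\sqrt\Phi}=\frac{1+3t^2}{t},\qquad\frac{\sqrt\Phi}\tau=t\tag{7}$$
on $\mathbf n$, on $J\mathbf n$, and on their orthogonal complement, respectively. Therefore
$$
\begin{aligned}
-\dot m-m^2&=g(\nabla_TY,T)-g(Y,T)^2\\
&=\big((1+t^2)\lambda'-\lambda^2\big)(\operatorname{Re}T_v)^2+\frac{(1+3t^2)\lambda}{t}(\operatorname{Im}T_v)^2+t\lambda h\\
&\ge\big((1+t^2)\lambda'-\lambda^2\big)v+t\lambda h .
\end{aligned}
$$
The last step uses $\lambda\ge0$ and $\lambda/t\ge\lambda'$, which follows from concavity. Combining this with (6) gives
$$-R(\xi,T,T,\xi)-(\dot m+m^2)\sigma^2\ge(Ah+Bv-Ehv)\sigma^2 .$$
Since $h+v=1$, Lemma 6 gives
$$Ah+Bv-Ehv=Ah^2+Bv^2-(E-A-B)hv\ge(\sqrt A\,h-\sqrt B\,v)^2\ge0 .$$

So (2) holds at these points, and by continuity also where $t=0$. By (7), the two exceptional hypersurfaces are strictly convex. A geodesic therefore meets them in a discrete set of times. Proposition 2 applies to $\widetilde X_\Gamma$ with $C=3$, and Theorem A follows. ∎

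## 6. Proof of Theorem C

This section is independent of Sections 3–5. Hermitian forms are linear in the first variable.

### Classical facts on theta functions

Let $\nu\ge3$, let $Z$ lie in the Siegel upper half-space $\mathfrak H_d$, and let $a\in\nu^{-1}\mathbb Z^d/\mathbb Z^d$. For $u\in\mathbb C^d$ put
$$\vartheta_a(u,Z)=\sum_{m\in a+\mathbb Z^d}\exp\big(\pi i\nu\,m^tZm+2\pi i\nu\,m^tu\big).$$

**(T1)** *The differentials $d_u\vartheta_a(0,Z)$ span $(\mathbb C^d)^*$.*

Indeed, the $\vartheta_a$ form a basis of sections of the $\nu$-th power of a principal polarisation. This bundle is very ample by Lefschetz's theorem [BL, 4.5.1], so its sections generate 1-jets.

For $j\ge1$, let $\mathrm{Sp}(j,2j)$ be Igusa's group. It consists of the matrices $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{Sp}_{2d}(\mathbb Z)$ such that $M\equiv I\pmod j$ and the diagonals of $AB^t$ and $CD^t$ are divisible by $2j$. Put $G_\nu=\mathrm{Sp}_{2d}(\mathbb Z)$ for even $\nu$, and $G_\nu=\mathrm{Sp}(1,2)$ for odd $\nu$.

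**(T2)** *For $M\in G_\nu$ there is a constant invertible matrix $\rho(M)$ such that, with $P=CZ+D$,*
$$\vartheta_a\big((P^t)^{-1}u,(AZ+B)P^{-1}\big)=\det(P)^{1/2}e^{\pi i\nu\,u^tP^{-1}Cu}\sum_b\rho_{ab}(M)\,\vartheta_b(u,Z).$$
*If $M\in\mathrm{Sp}(\nu,2\nu)$, then $\rho(M)$ is an eighth root of unity times the identity.*

This is the theta transformation law; see [Ig] and [Mu, II.5]. The first assertion is checked on generators, using Poisson summation for $Z\mapsto-Z^{-1}$. The second follows from [BL, 8.6.1], applied to $\vartheta_a=\theta\left[\begin{smallmatrix}a\\0\end{smallmatrix}\right](\nu u,\nu Z)$ and the matrix $\left(\begin{smallmatrix}A&\nu B\\C/\nu&D\end{smallmatrix}\right)$.

### Step 1. Good bases

In case (a) put $\nu=N/2$. In case (b) let $\nu$ be a divisor of $N$ that is either 4 or an odd prime.

In case (b) we have $\psi=\operatorname{tr}_{K/\mathbb Q}(H/\sqrt\Delta)$, where $\Delta$ is the discriminant. Elements of $\mathcal O_K$ have the form $(j+j'\sqrt\Delta)/2$ with $j\equiv j'\pmod2$. Hence $\psi\equiv\operatorname{tr}_{K/\mathbb Q}H\pmod 2$ on $\Lambda$. This has two consequences.

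* The function $\mathfrak q(v)=H(v,v)\bmod2$ is a $\Gamma(N)$-invariant quadratic form on $\Lambda/2\Lambda$ with polar form $\psi$. It vanishes on $H$-isotropic vectors.
* If $\gamma=1+4U\in\Gamma(4)$ and $v\in\Lambda$, then $\operatorname{tr}_{K/\mathbb Q}H(Uv,v)=-4H(Uv,Uv)$ is even. So $\psi(\gamma v,v)\in8\mathbb Z$.

In both cases, now rescale $H$ so that $\psi=\operatorname{Im}H$. Put $V_{\mathbb R}=V\otimes_{\mathbb Q}\mathbb R\cong\mathbb C^{n+1}$, and form the orthogonal sums
$$\hat V=V_{\mathbb R}\oplus\mathbb C,\qquad\hat\Lambda=\Lambda\oplus\mathbb Z[i].$$
The new summand has the standard positive Hermitian form, and $\Gamma(N)$ acts trivially on it. Put $d=n+2$. When $\nu$ is odd, extend $\mathfrak q$ over the new summand so that its Arf invariant on $\hat\Lambda$ is zero. This is the only purpose of that summand.

Consider symplectic bases $\mathbf b=(f_1,\dots,f_d,e_1,\dots,e_d)$ of $\hat\Lambda$, with $\psi(f_j,e_k)=\delta_{jk}$. If $\nu$ is even, call all of them *good*. If $\nu$ is odd, call $\mathbf b$ good when $\mathfrak q$ vanishes on each of its vectors. The following properties hold.

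1. *Two good bases differ by an element of $G_\nu$.* For odd $\nu$, the diagonals of $AB^t$ and $CD^t$ modulo 2 are the values of $\mathfrak q$ on the new basis.

2. *For good $\mathbf b$ and $\gamma\in\Gamma(N)$, the basis $\gamma\mathbf b$ is good and differs from $\mathbf b$ by an element of $\mathrm{Sp}(\nu,2\nu)$.* This is clear in case (a). For odd $\nu$ it follows from property 1. For $\nu=4$ in case (b), the relation $\psi(\gamma v,v)\in8\mathbb Z$ shows that the diagonals of $B$ and $C$ are divisible by 8, which suffices.

3. *For every parabolic fixed point $p$, viewed as an isotropic line, some good basis has $e_1,e_2\in p$.* The line $p$ is the image of $U_p$, so it is rational. Hence $p\cap\hat\Lambda$ is a primitive isotropic sublattice of rank 2. Extend a basis $e_1,e_2$ of it to a symplectic basis.

   If $\nu$ is odd, then $\mathfrak q(e_1)=\mathfrak q(e_2)=0$. Replacing $f_j$ by $f_j+e_j$ if necessary gives $\mathfrak q(f_1)=\mathfrak q(f_2)=0$. The orthogonal complement of these four vectors has Arf invariant zero. Modulo 2 it therefore has a symplectic basis on which $\mathfrak q$ vanishes, and symplectic bases lift to $\mathbb Z$.

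### Step 2. One-forms on the ball

View $\mathbb B$ as the set of negative lines $x\subset V_{\mathbb R}$. Let $\mathcal S$ be the tautological line bundle, and put
$$\mathcal L=(\hat V/\mathcal S)\oplus\mathcal S^* .$$
A generator of $\det\hat V$ gives an $\mathrm{SU}(V)$-equivariant isomorphism
$$\det\mathcal L^*\cong\mathcal S^{2}.\tag{8}$$
Define real linear isomorphisms
$$\iota_x:\hat V\to\mathcal L_x,\qquad\iota_x(v)=\big(v\bmod x,\ H(\cdot,v)|_x\big).$$
For fixed $v$ this is a holomorphic section of $\mathcal L$.

The complex structure induced on $\hat V$ by $\iota_x$ is $i$ on $x^\perp$ and $-i$ on $x$. For this structure, $H|_{x^\perp}\oplus(-\overline H|_x)$ is a positive definite Hermitian form with imaginary part $\psi$. So $\mathcal L_x/\iota_x\hat\Lambda$ is a principally polarised abelian variety.

Fix a good basis. By the Riemann relations, the sections $\iota_x(e_j)$ form a holomorphic frame of $\mathcal L$. Let $u=(u_1,\dots,u_d)$ be the corresponding coordinates. The columns $u(\iota_xf_j)$ form a holomorphic map $Z:\mathbb B\to\mathfrak H_d$.

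Since $\mathbb B$ is simply connected, the nowhere vanishing section $du_1\wedge\dots\wedge du_d$ of (8) has a square root $\varsigma\in H^0(\mathbb B,\mathcal S)$. For $\phi\in T_x\mathbb B=\operatorname{Hom}(x,V_{\mathbb R}/x)$, define
$$\eta_a(\phi)=d_u\vartheta_a(0,Z(x))\big(u(\phi(\varsigma(x)),0)\big).$$
These are holomorphic one-forms on $\mathbb B$. The map $\phi\mapsto u(\phi(\varsigma(x)),0)$ is injective. So by (T1), the $\eta_a$ span $T_x^*\mathbb B$ at every point. Let $\mathcal W$ be the vector space they generate.

A change of good basis by $M$ replaces $u$, $Z$ and $\varsigma$ by
$$(P^t)^{-1}u,\qquad(AZ+B)P^{-1},\qquad\pm\det(P)^{-1/2}\varsigma .$$
The exponential factor in (T2) is $1+O(|u|^2)$. So the new forms are $\pm\sum_b\rho_{ab}(M)\eta_b$, with a common sign. Hence **$\mathcal W$ does not depend on the good basis**.

The construction is equivariant: $\gamma^*$ takes the forms attached to $\gamma\mathbf b$ to those attached to $\mathbf b$, up to a common sign. By property 2 and (T2), there is therefore a character $\chi$ of $\Gamma(N)$, with $\chi^8=1$, such that
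$$\gamma^*\eta=\chi(\gamma)\eta\qquad(\gamma\in\Gamma(N),\ \eta\in\mathcal W).\tag{9}$$

### Step 3. Limits at a cusp

Fix a parabolic fixed point $p$ and a good basis with $e_1,e_2\in p$. Choose isotropic vectors $\epsilon\in p$ and $\epsilon'\in V_{\mathbb R}$ with $H(\epsilon,\epsilon')=i/2$. Let $W$ be their orthogonal complement in $\hat V$. The points of $\mathbb B$ are the lines spanned by
$$\mathbf x=z\epsilon+w+\epsilon',\qquad w\in W\cap V_{\mathbb R},\quad\operatorname{Im}z>|w|^2 .$$

Identify $\hat V/x$ with $\epsilon^\perp=\mathbb C\epsilon\oplus W$. Identify $x^*$ with $\mathbb C$ by evaluation at $\mathbf x$. Then $\mathcal L_x=\mathbb C\oplus W\oplus\mathbb C$. Under (8), constant volume forms correspond to constant multiples of $\mathbf x^2$. For $y\in W$,
$$\iota_x(\alpha\epsilon+y+\beta\epsilon')=\Big(\alpha-\beta z,\ \ y-\beta w,\ \ \tfrac i2\bar\beta z+H(w,y)-\tfrac i2\bar\alpha\Big).\tag{10}$$

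All basis vectors other than $f_1,f_2$ are $\psi$-orthogonal to $p$, so they have $\beta=0$. Split vectors of $\mathbb C^d$ as $u=(u',u'')\in\mathbb C^2\oplus\mathbb C^{n}$. Formula (10) gives the following.

* The frame $\iota_x(e_j)$ does not depend on $z$. Its first two vectors are a constant basis of $\mathbb C\oplus0\oplus\mathbb C$, and the others have constant $W$-components. So its determinant is constant, and $\varsigma$ is a constant multiple of $\mathbf x$. Moreover $u''=L\circ\mathrm{pr}_W$ for a constant isomorphism $L:W\to\mathbb C^n$.

* For $j\ge3$, the $W$-component of $\iota_x(f_j)$ is constant. So the lower right block $Z''\in\mathfrak H_n$ of $Z$ is constant.

* The $z$-derivative of (10) is $\iota_x(-\beta\epsilon)$, which is a real combination of $\iota_x(e_1)$ and $\iota_x(e_2)$. Hence $\partial Z/\partial z=\operatorname{diag}(Z_0,0)$ for a constant real symmetric $2\times2$ matrix $Z_0$. It is invertible, because $f_1,f_2$ are independent over $\mathbb R$ modulo $\epsilon^\perp$. It is positive definite, because $\operatorname{Im}Z>0$ for all large $\operatorname{Im}z$.

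Up to a common nonzero constant, we therefore have
$$\eta_a(\dot z,\dot w)=\sum_{m\in a+\mathbb Z^d}m^tu(\dot z,\dot w,0)\,e^{\pi i\nu\,m^tZm}.$$
Let $\operatorname{Im}z\to\infty$. By dominated convergence only the terms with $m'=0$ survive. The convergence is uniform in $\operatorname{Re}z$ and locally uniform in $w$. The limit is zero if $a'\ne0$. If $a'=0$, it is
$$\sum_{m''\in a''+\mathbb Z^n}(m'')^tL\dot w\;e^{\pi i\nu\,(m'')^tZ''m''}=\frac1{2\pi i\nu}\,d_u\vartheta_{a''}(0,Z'')(L\dot w).$$

Thus every $\eta\in\mathcal W$ has a limit $\eta^\infty$, which is a constant linear combination of $dw_1,\dots,dw_{n-1}$. By (T1) applied to $Z''$, **these limits span all such combinations**.

### Step 4. Conclusion

An element $\gamma\in\Gamma(N)$ fixing $p$ is a Heisenberg translation
$$(z,w)\mapsto\big(z+2iH(w,w_0)+z_0,\ w+w_0\big).$$
Hence $(\gamma^*\eta)^\infty=\eta^\infty$. Some limit is nonzero, so (9) gives $\chi(\gamma)=1$. Thus $\Gamma'=\Gamma\cap\ker\chi$ contains all cusp stabilisers of $\Gamma$, and $X_{\Gamma'}\to X_\Gamma$ is étale.

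Each $\eta\in\mathcal W$ descends to $\mathbb B/\Gamma'$. At a cusp write $\eta=b_0\,dz+\sum b_j\,dw_j$. By Step 3, the coefficients are holomorphic functions of $(q,w)$ that are locally bounded near $q=0$, and $b_0\to0$ as $q\to0$. Since $dz$ is a constant multiple of $dq/q$, the form $\eta$ extends holomorphically to $X_{\Gamma'}$. Its restriction to the boundary torus is $\eta^\infty$.

So holomorphic one-forms on $X_{\Gamma'}$ span the cotangent spaces of $\mathbb B/\Gamma'$, and their restrictions span those of each boundary torus. This proves both immersion statements.

Every irreducible curve either meets $\mathbb B/\Gamma'$ or lies in a boundary torus. So the Albanese map contracts no curve, and it is finite. Pulling back the universal cover of the Albanese torus gives a covering of $X_{\Gamma'}$ with a finite proper holomorphic map to a vector space. That covering is Stein. Unramified coverings of Stein manifolds are Stein [St], so $\widetilde X_\Gamma=\widetilde X_{\Gamma'}$ is Stein. ∎
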